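# Ideal right-angled hyperbolic 4-polytopes: a tiling theorem and a golden exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ideal right-angled polytope in $\mathbb H^4$ is a union of regular ideal 24-cells unless one of its facets has six faces in one explicit position. We deduce a classification of the arithmetic ideal right-angled 4-polytopes, their five smallest volumes, and their second smallest facet number. The exception occurs: we construct a non-arithmetic ideal right-angled 4-polytope with 264 facets, and from it infinitely many commensurability classes.

## 1. Introduction

An *IRA polytope* is a convex, finite-sided hyperbolic polytope of finite volume whose vertices are all ideal and whose dihedral angles are all $\pi/2$. The basic example in $\mathbb H^4$ is the regular ideal 24-cell $\mathcal C$, of volume $4\pi^2/3$. Repeated reflection of $\mathcal C$ tessellates $\mathbb H^4$. Every convex union of finitely many cells of such a tessellation is an IRA polytope, and we call these polytopes *tiled*.

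**Previous results.** The best results I know are due to Kolpakov.

- Among IRA 4-polytopes, $\mathcal C$ uniquely minimizes both the volume and the number of facets [K1].
- There are no IRA polytopes of dimension at least 5 [K2].
- The second smallest volume is $8\pi^2/3$, attained only by the double of $\mathcal C$. If every facet is an octahedron or a doubled octahedron, then the polytope is a chain of 24-cells [K3].

To my knowledge, the third volume, the second facet number, and the existence of a non-tiled IRA 4-polytope were all open.

**New results.** We identify each facet with its outward unit normal in Lorentz space. A *golden sextuple* in an IRA 3-polytope consists of faces $a_1,a_2,a_3,b_1,b_2,b_3$ with
$$\langle a_i,b_i\rangle=0,\qquad \langle a_i,a_j\rangle=\langle b_i,b_j\rangle=-1,\qquad \langle a_i,b_j\rangle=-2\qquad(i\ne j).$$

**Theorem A.** For an IRA polytope $P\subset\mathbb H^4$ the following are equivalent.

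1. $P$ is tiled.
2. No facet of $P$ has a golden sextuple.
3. The Gram matrix of $P$ is integral.
4. The reflection group of $P$ is commensurable with that of $\mathcal C$.
5. The reflection group of $P$ is arithmetic.
6. In every vertex link, which is a Euclidean box, the squared ratios of the sides are rational.

**Theorem B.** An IRA 4-polytope that is not tiled has volume at least $22\pi^2/3$ and at least 39 facets. Moreover:

1. The five smallest volumes of IRA 4-polytopes are $4\pi^2N/3$ for $N=1,\dots,5$. They are attained exactly by the tiled polytopes with $N$ cells. There are exactly three of volume $4\pi^2$.
2. Every IRA 4-polytope other than $\mathcal C$ has at least 38 facets, with equality only for the double of $\mathcal C$.

**Theorem C.** There is a non-arithmetic IRA 4-polytope $\mathcal G$ with 360 vertices, 264 facets and volume $100\pi^2/3$. The reflection groups of IRA 4-polytopes fall into infinitely many commensurability classes.

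I do not classify the non-tiled polytopes, and I do not claim that the bounds $22\pi^2/3$ and 39 are sharp.

**Method and credit.** Projecting an interior point onto the farthest facet is the idea of [K2]. Here it is applied to all facets in order of decreasing distance. The inductive step is a three-dimensional extension theorem, Proposition 3. The volume count in Theorem B follows the facet-defect method of [K3]. The last assertion of Theorem C uses gluing in the spirit of [GPS].

## 2. Preliminaries

We use the form $\langle x,y\rangle=-x_0y_0+x_1y_1+\dots+x_ny_n$, and write $\varphi=(1+\sqrt5)/2$. For $p\in\mathbb H^n$ put $h_p(x)=-\langle p,x\rangle$. If $p$ lies in a polytope with a facet $f$, then $h_p(f)$ is the hyperbolic sine of the distance from $p$ to the hyperplane of $f$. For future timelike $x$ we have $h_p(x)\ge\sqrt{-\langle x,x\rangle}$.

The following facts about IRA polytopes are standard; see [A, V2, K1, K2].

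**(P1)** Distinct facets $f,g$ are adjacent if and only if $\langle f,g\rangle=0$. Otherwise $-\langle f,g\rangle\ge1$ is the hyperbolic cosine of the distance between their hyperplanes. If $\langle f,g\rangle=-1$, we call them *tangent*. They are then opposite facets at the vertex represented by the null vector $f+g$. Every common neighbour of $f$ and $g$ contains this vertex.

**(P2)** Vertex links are boxes. If $f,f'$ and $g,g'$ are opposite pairs at one vertex, then $f+f'=\mu(g+g')$, where $\mu$ is the ratio of the corresponding widths.

**(P3)** A facet $f$ of a 4-polytope is an IRA 3-polytope, whose normals are those of the facets adjacent to $f$. In any dimension, the projection $p_f=(p+h_p(f)f)/\sqrt{1+h_p(f)^2}$ of an interior point $p$ lies in the interior of $f$. For $g$ adjacent to $f$,
$$h_{p_f}(g)=\frac{h_p(g)}{\sqrt{1+h_p(f)^2}}.$$

**(P4)** The faces of an IRA 3-polytope $Q$ have a checkerboard colouring. If $Q$ has $V(Q)$ vertices, it has $V(Q)+2\ge8$ faces. Equality holds if and only if all faces are triangles, and then $Q$ is the regular ideal octahedron.

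**(P5)** By [K1], an IRA 4-polytope with $f_0$ vertices and $f_3$ facets has volume
$$\frac{\pi^2}{3}(f_0-f_3+4)=\frac{4\pi^2}{3}+\frac{\pi^2}{18}\sum_{\text{facets }f}\bigl(V(f)-6\bigr).$$
The second expression uses that each vertex lies on six facets.

A *honeycomb* in $\mathbb H^2$, $\mathbb H^3$ or $\mathbb H^4$ is the tessellation obtained by repeatedly reflecting an ideal triangle, a regular ideal octahedron or a regular ideal 24-cell, respectively. Its *walls* are the hyperplanes spanned by facets of cells. A polytope, possibly of lower dimension, is *tiled by* a honeycomb if it is a union of faces of cells. A full-dimensional polytope is tiled if and only if all its facets span walls.

**(H1)** In dimensions 3 and 4, a honeycomb induces a honeycomb on each wall, cut out by the walls orthogonal to it. Every honeycomb in a hyperplane is induced by exactly one honeycomb, because a regular ideal cell is determined by a facet and a side. If a facet $f$ of an IRA polytope is tiled by $H$, then $f$ and all its neighbours span walls of $H$.

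The normals of the regular octahedron and of $\mathcal C$ can be taken to be
$$\tfrac1{\sqrt2}(1;\pm1,\pm1,\pm1)\qquad\text{and}\qquad(1;\pm\varepsilon_i\pm\varepsilon_j),\quad 1\le i<j\le4,$$
where the $\varepsilon_i$ are the standard basis vectors. So all wall normals of the 24-cell honeycomb lie in $\mathbb Z^{4,1}$.

**(H2)** The wall normals of an octahedral honeycomb have integer products. The walls fall into two classes, and a product is odd exactly for walls in the same class.

Indeed, two face normals of the octahedron differing in $d$ signs have product $1-d$, so the claim holds for them. They generate an integral lattice $L$. The reflections in the faces preserve $L$ and act trivially on $L/2L$, which gives the claim for all walls.

## 3. Belts and caps

In Sections 3–5, $Q$ is an IRA 3-polytope. Connectedness of a set of faces refers to adjacency. For a set $Z$ of faces, $\partial Z$ is the set of faces outside $Z$ that are adjacent to a member of $Z$.

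A *3-belt* consists of three pairwise tangent faces. A *4-belt* consists of faces $a,a',b,b'$ with
$$\langle a,b\rangle=\langle a',b'\rangle=0,\qquad\langle a,a'\rangle=\langle b,b'\rangle=-1,\qquad\langle a,b'\rangle=\langle a',b\rangle=-2 .$$

In the regular octahedron, label faces by their signs:
$$t=({+}{+}{+}),\quad u=({+}{+}{-}),\quad a=({+}{-}{+}),\quad a'=({-}{+}{+}),\quad b=({+}{-}{-}),\quad b'=({-}{+}{-}).$$
Then $\partial\{t\}$ is a 3-belt, $\partial\{t,u\}=\{a,a',b,b'\}$ is a 4-belt, and
$$b-a=b'-a'=u-t.\tag{1}$$
The symmetry plane $x_1+x_2=0$ is orthogonal to this 4-belt. It cuts the octahedron into two *half-octahedra*.

A *cap* of $Q$ is a set $C$ of faces such that the normals of $(C,\partial C)$ are congruent to those of one of these two models. A cap consists of one or two triangles, and every triangular face is a cap.

Every belt is congruent to a model belt. Indeed, a 3-belt, or the triple $a,a',b$ in a 4-belt, spans a subspace of signature $(2,1)$. In a 4-belt, the vector $b'-a'-b+a$ is null and orthogonal to that subspace, so it vanishes. In particular, each belt $B$ has a common orthogonal plane $\Pi_B$.

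**Lemma 1.** Let $B$ be a belt of $Q$.

(a) The section $\Delta_B=Q\cap\Pi_B$ is the polygon cut out on $\Pi_B$ by $B$. Either $\Delta_B$ is a triangular face, or $\Pi_B$ cuts $Q$ into two halves and meets no face outside $B$.

(b) Exactly one honeycomb $H_B$ has the planes of $B$ among its walls.

*Proof.* (a) By the model, $B$ cuts out an ideal triangle, or a quadrilateral with two ideal and two finite vertices. The ideal vertices are vertices of $Q$ by (P1). The finite ones lie on the complete geodesics $a\cap b$ and $a'\cap b'$, which are edges of $Q$. So the polygon lies in $Q$ and equals $\Delta_B$.

If $\Delta_B$ is a face, it has no finite vertices and is a triangle. Otherwise $\Pi_B$ meets the boundary of $Q$ exactly in the boundary of $\Delta_B$. No side of $\Delta_B$ lies in an edge, since the second face at that edge would lie in $\Pi_B$. This proves (a).

(b) Existence follows from the model. For uniqueness, take tangent faces $a,a'\in B$. Their common vertex is a parabolic fixed point of the reflection group of the honeycomb, hence a vertex of the honeycomb. Put it at $\infty$ in the upper half-space, and scale so that the cells at $\infty$ lie over the squares of a unit grid.

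These cells fill the region above the hemispheres whose diameters are the grid edges. So every hemispherical wall has radius at most $1/2$, with equality only for those hemispheres.

The planes $a,a'$ are vertical and at an integer distance $n\ge1$. The prescribed products force any third member of $B$ to be a hemisphere of radius $n/2$. Hence $n=1$, and the centre of that hemisphere is the midpoint of a grid edge. These data determine the grid, and so the honeycomb. ∎

By the model, the faces of a cap $C$ are tiled by $H_{\partial C}$.

Suppose $\Delta_B$ is not a face. We define two IRA polytopes $Q^+$ and $Q^-$. For a 3-belt they are the two halves of $Q$. For a 4-belt, glue to each half, along $\Delta_B$, the half-octahedron bounded by the same belt planes. All dihedral angles along $\Delta_B$ are right. So the union is convex and right-angled, and the finite vertices of $\Delta_B$ become interior points of edges.

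In both cases, the faces of $Q^\pm$ are the belt $B$, the faces of $Q$ on one side of $\Pi_B$, and a new cap with $|B|-2$ faces.

Call a belt *essential* if it is not $\partial C$ for a cap $C$ of $Q$. For an essential belt, **both $Q^+$ and $Q^-$ have fewer faces than $Q$.** To see this, apply (P4) to $Q^\pm$. Each side of an essential 3-belt has at least four faces. Each side of a 4-belt has at least two, and if it has exactly two, then its completion is the regular octahedron and these two faces form a cap.

## 4. The extension theorem

A *marking* of $Q$ is a partition of its faces into sets $X$ and $Y$, together with a honeycomb $H_f$ of $\mathbb H^3$ for each $f\in X$, such that:

- **(M1)** some interior point $q$ has $h_q(f)<1$ for all $f\in Y$;
- **(M2)** each $f\in X$ is tiled by $H_f$, and $H_f=H_g$ whenever $f,g\in X$ are adjacent.

Since $\cosh(2\operatorname{arsinh}1)=3$, condition (M1) and the triangle inequality give
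$$\langle f,g\rangle>-3\qquad(f,g\in Y).\tag{2}$$

**Lemma 2.** Let $B\subseteq Y$ be a belt such that $\Delta_B$ is not a face. In $Q^\pm$, keep the labels of the old faces and put the new cap in $X$ with honeycomb $H_B$. This defines a marking of $Q^\pm$.

*Proof.* The old faces in $X$ are unchanged, and the neighbours of the new cap lie in $B\subseteq Y$. So (M2) holds.

For the half containing $q$, condition (M1) is clear. For the other half, let $q'$ be the orthogonal projection of $q$ to $\Pi_B$. For $f\in B$ we have $0<h_{q'}(f)\le h_q(f)$, so $q'\in\Delta_B$. Any other old face $f$ of this half contains the projection $q_f$ by (P3), and $q'$ is no farther from $q_f$ than $q$ is. Hence $h_{q'}(f)\le h_q(f)$. Now move $q'$ slightly into the interior. ∎

**Proposition 3.** Suppose $Q$ has a marking in which $Y$ contains no golden sextuple. Then $Q$ is tiled by a honeycomb $H$ such that $H_f=H$ for all $f\in X$.

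*Proof.* We use induction on the number of faces.

**Case 1: $Y$ contains an essential belt $B$.** By Lemma 2 and induction, the conclusion holds for $Q^+$ and $Q^-$. Because of the new caps, both honeycombs equal $H_B$. So every face of $Q$ spans a wall of $H_B$, and every $H_f$ equals $H_B$.

**Case 2: $Y$ contains no essential belt, and some component $K$ of $X$ is not a cap.** Let $H$ be the common honeycomb of the faces in $K$. We have $\partial K\subseteq Y$, and all faces in $K\cup\partial K$ span walls of $H$. This set is connected, so on it the two classes of (H2) agree with the two colours. With (2), this gives:

> (∗) Distinct faces in $\partial K$ of the same colour are tangent. Faces in $\partial K$ of different colours have product $0$ or $-2$.

Let $Z$ be any component of the complement of $K\cup\partial K$, and put $S=\partial Z\subseteq\partial K$. Every face in $S$ has a neighbour in $Z$ and a neighbour in $K$.

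*Claim: $S$ contains a belt.* By (∗), we may assume that $S$ has at most two faces of each colour. Take $a\in S$ and order its neighbours cyclically. At most two of them lie in $S$. If there are two, they are tangent, and so consecutive by (P1).

The neighbours outside $S$ therefore form a path or the whole cycle, and they include members of both $Z$ and $K$. So there are consecutive neighbours $z\in Z$ and $r\notin Z\cup S$. The fourth face $a'$ at the vertex of $a,z,r$ is adjacent to both $z$ and $r$, so it lies in $S$. It is the only other face in $S$ with the colour of $a$.

If $a$ had no neighbour in $S$, there would be two such transition vertices on $a$. Both would lie on the tangent face $a'$, which is impossible. So $a$ has a neighbour $b\in S$. Likewise $a'$ has a neighbour $b'\in S$.

By (P1), the only common neighbours of $a$ and $a'$ are $z$ and $r$. Thus $b\neq b'$, and (∗) shows that $a,a',b,b'$ form a 4-belt. This proves the claim.

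Let $B\subseteq S$ be a belt. It is not essential, so $B=\partial C$ for a cap $C$. Each of $K$ and $Z$ is connected, is disjoint from $B$, and is adjacent to every face of $B$. So each either equals $C$ or is disjoint from $C$. We know that $K\ne C$. If also $Z\ne C$, then $K,Z,C$ and three faces of $B$ give a $K_{3,3}$ minor in the planar adjacency graph. Hence $Z=C$.

By Lemma 1(b), $H=H_B$, so the triangles in $Z$ are tiled by $H$. If such a triangle $z$ lies in $X$, then $H_z=H$, because an ideal triangle determines its honeycomb by (H1). This holds for every $Z$, and the conclusion follows.

**Case 3: every component of $X$ is a cap.** This includes $X=\varnothing$. If all faces are triangles, then $Q$ is the regular octahedron and the conclusion follows from (H1). We assume otherwise and find a golden sextuple in $Y$, which is a contradiction.

Write $h=h_q$. For adjacent faces $f,g$, let $2\alpha(f,g)$ be the angle subtended by their common edge at $q_f$. By (P3) and the formula for the angle of parallelism,
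$$\cot\alpha(f,g)=\frac{h(g)}{\sqrt{1+h(f)^2}},\qquad \sum_g\alpha(f,g)=\pi.\tag{3}$$
For a triangle $t$ with neighbours $g_1,g_2,g_3$, this gives
$$1+h(t)^2=h(g_1)h(g_2)+h(g_2)h(g_3)+h(g_3)h(g_1).\tag{4}$$

All non-triangular faces lie in $Y$. Among them choose $a$ with $\sigma=h(a)$ **largest**. Define $\delta\in(0,\pi/4)$ by $\tan(\pi/4+\delta)=\sqrt{1+\sigma^2}$. The neighbours of $a$ are of three kinds.

*(i) A neighbour $g\in Y$.* Since $h(g)<1$, we have $\alpha(a,g)>\pi/4+\delta$.

*(ii) A neighbour $t$ forming a component of $X$ by itself.* Its neighbours lie in $Y$, so (4) gives $h(t)^2<2\sigma\le1+\sigma^2$. Hence $\alpha(a,t)>\pi/4$.

*(iii) A neighbour $t$ in a component $\{t,u\}$ of $X$.* Label the surrounding belt $a,a',b,b'\in Y$ as in (1). Let $t^*$ be the face opposite $t$ at the common vertex of $a$ and $a'$. Then $b,t,t^*$ are consecutive around $a$, and $b',t,t^*$ are consecutive around $a'$.

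By (1), $\langle b,t^*\rangle=\langle b',t^*\rangle$. A face is a triangle exactly when the first and third of three consecutive neighbours are tangent. So $a'$ is also non-triangular, and $h(a')\le\sigma$.

Put $\tau=h(t)$. By (1), $h(u)<1+\tau-\sigma$. Now (4) gives
$$1+\tau^2<2\sigma(1+\tau-\sigma)+\sigma^2.$$
Thus $(\tau-\sigma)^2<2\sigma-1\le\sigma^2$, so $\tau<2\sigma\le1+\sigma^2$. Hence $\alpha(a,t)>\pi/4-\delta$.

Suppose $a$ has $k\ge4$ neighbours, with $k_1$ of kind (i) and $k_3$ of kind (iii). By (3),
$$\pi>k\pi/4+(k_1-k_3)\delta,$$
so $k_3>k_1$. Each neighbour $t$ of kind (iii) is next to one of kind (i), namely its face $b$. So $k_3\le2k_1$, and therefore $k_1\ge1$ and $k_3\ge2$.

Two angles of kind (i) and two of kind (iii) would already sum to more than $\pi$. Hence $k_1=1$ and $k_3=2$, and the inequality forces $k=4$.

The neighbours of $a$ are thus, in cyclic order, $t,b,\tilde t,t^*$, of kinds (iii), (i), (iii), (ii). Let $\{a,a',b,b'\}$ and $\{a,a'',b,b''\}$ be the belts around the components of $t$ and $\tilde t$. The three neighbours of the triangle $t^*$ are $a,a',a''$, so these faces are pairwise tangent.

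Put $w=b-a$. By (1), $b'=a'+w$ and $b''=a''+w$. Also $\langle w,w\rangle=2$, and $w$ has product $-1$ with each of $a,a',a''$. It follows that $a,a',a'',b,b',b''$ form a golden sextuple in $Y$. ∎

## 5. The exceptional case

In this section $Q$ has a marking in which $Y$ contains a golden sextuple $a_i,b_i$. Each set $\{a_i,a_j,b_i,b_j\}$ is a 4-belt, so $w=b_i-a_i$ does not depend on $i$. The vector $T=(a_1+a_2+a_3-w)/\sqrt5$ satisfies
$$\langle T,T\rangle=1,\qquad\langle T,a_i\rangle=0,\qquad\langle T,b_i\rangle=-\sqrt5.\tag{5}$$
These identities hold for every golden sextuple.

**Lemma 4.** $Y$ consists of the sextuple alone.

*Proof.* Suppose $z\in Y$ is a seventh face. Write $-\langle z,a_i\rangle=m_i$ and $-\langle z,b_i\rangle=m_i+d$. Exchanging the two triples if necessary, assume $d\ge0$. By (P1) and (2), all six numbers lie in $\{0\}\cup[1,3)$.

Put $M=m_1+m_2+m_3$ and $R=m_1m_2+m_2m_3+m_3m_1$. The inverse Gram matrix of $a_1,a_2,a_3$ has diagonal entries $0$ and off-diagonal entries $-1/2$. Expanding $\langle z,z\rangle=1$ in the basis $a_1,a_2,a_3,T$ therefore gives
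$$(M-d)^2=5(1+R).\tag{6}$$

Suppose all $m_i\ge1$. Then $d<2$ and $m_i^2<3m_im_{i+1}$, with indices mod 3. So $(M-d)^2\le M^2<5R$, contradicting (6).

So some $m_i$ vanishes. Then $z$ has the colour of $b_i$, and $d\ge1$. If some $m_j\ne0$, then both $m_j$ and $d$ lie in $[1,2)$. With exactly one nonzero $m_j$, the left side of (6) is less than 1. With exactly two, it is less than 9, while the right side is at least 10.

Hence all $m_i$ vanish, and $z=T$. The vector $x=b_1+b_2+b_3+2T$ then has $0<h_q(x)<5$. But $\langle x,x\rangle=1-12\sqrt5<-25$, a contradiction. ∎

**Lemma 5.** Scale the link at the common vertex $v$ of $a_1,a_2$ so that these faces are at distance 1. Then the other width lies in $\varphi+\mathbb Z$. Moreover, some face $t\in X$ contains $v$, and $a_1,a_2$ are consecutive parallel walls of $H_t$ at $v$.

*Proof.* Put $v$ at $\infty$, with $a_1,a_2$ in the planes $y=0$ and $y=1$. The products force $a_3,b_1,b_2$ to be hemispheres of radius $1/2$. We may take their centres to be $(0,\frac12)$, $(c,0)$ and $(c,1)$, with $c>0$. Then $2=-\langle a_3,b_1\rangle=2c^2-\frac12$, so $c=\sqrt5/2$.

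The belt $B=\{a_1,a_2,b_1,b_2\}$ has plane $x=c$. The grid lines of $H_B$ are $y\in\mathbb Z$ and $x\in\varphi+\mathbb Z$. The completion of the half $x\ge c$ is marked by Lemma 2. It does not have $a_3$ as a face, so by Lemma 4 its set $Y$ contains no golden sextuple, and Proposition 3 applies. Hence the vertical face $t$ of $Q$ on this side lies in a plane $x\in\varphi+\mathbb Z$. It belongs to $X$ by Lemma 4, and $H_t=H_B$.

The belt $\{a_1,a_2,a_3\}$ has plane $x=0$ and grid lines $x,y\in\mathbb Z$. Either $x=0$ is a face plane, or the same argument applies to the half $x\le0$, which does not have $b_1$ as a face. So the fourth vertical face lies in a plane $x\in\mathbb Z$. ∎

## 6. Proofs of Theorems A and B

Call a facet of an IRA 4-polytope *irrational* if one of its own vertex links is a rectangle whose squared side ratio is irrational. A facet tiled by a honeycomb is not irrational, since its links are unions of equal squares.

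**Proposition 6.** Let $P$ be a non-tiled IRA 4-polytope and $p$ an interior point. Then some facet $e$ has a golden sextuple $a_i,b_i$ with the following properties.

(a) Every other neighbour of $e$ is tiled by a honeycomb.

(b) The thirteen vectors
$$e,\qquad a_i,\qquad b_i,\qquad a_i+a_j-e,\qquad b_i+b_j-e\qquad(i<j)$$
are distinct irrational facets of $P$, and $h_p\ge\sqrt5$ on each of them.

*Proof.* Order the facets so that $h=h_p$ is non-increasing. Call an initial segment *coherent* if each facet $f$ in it can be assigned a honeycomb $\mathcal H_f$ of $\mathbb H^4$ that tiles $f$, with adjacent facets receiving the same honeycomb. The empty segment is coherent. The whole list is not, since otherwise all facets would span walls of one honeycomb.

Take a longest coherent segment, and let $e$ be the next facet. Let $X$ be the set of earlier neighbours of $e$, and $Y$ the set of later ones. For $f\in X$, the hyperplane of $e$ is a wall of $\mathcal H_f$; let $H_f$ be the honeycomb induced on it. Then (M2) holds. So does (M1), since for $f\in Y$
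$$h_{p_e}(f)\le \frac{h(e)}{\sqrt{1+h(e)^2}}<1.$$

If $Y$ contained no golden sextuple, Proposition 3 and (H1) would extend the coherent segment to include $e$. So $Y$ contains one, and Lemma 4 gives (a).

Put $\Sigma=\sum_i(a_i+b_i)$. This vector has product $-5$ with each member of the sextuple, so $\langle\Sigma,\Sigma\rangle=-30$. It is future directed, since $h(\Sigma)>0$. The vector $\Sigma-5e$ has square $-5$ and negative product with $\Sigma$. Hence
$$h(\Sigma)-5h(e)\ge\sqrt5.$$
Each member of the sextuple has height at most $h(e)$. Replacing six, five or four of these heights by $h(e)$ shows that $h\ge\sqrt5$ on all thirteen vectors.

Consider the vertex $v$ of $a_1,a_2$, and take $t$ from Lemma 5. The facet opposite $e$ at $v$ is $e^*=\nu(a_1+a_2)-e$ for some $\nu>0$. The walls of $\mathcal H_t$ through $v$ form a cubic grid in which $a_1,a_2$ are consecutive. Both $e$ and $e^*$ are adjacent to $t$, so they span walls. Thus $\nu$ is an integer.

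The link of $v$ is a box $1\times\nu\times\mu$ with $\mu\in\varphi+\mathbb Z$. Since $\mu^2\notin\mathbb Q$, the facets $e,e^*,a_1,a_2$ are irrational. In particular $e^*$ is not in the coherent segment, so $h(e^*)\le h(e)$. As $h(a_1+a_2)\ge h(e)+\sqrt5$, this forces $\nu=1$.

The same argument applies at all six tangency vertices of the sextuple. The six facets so obtained are tangent to $e$ at different vertices. So all thirteen facets are distinct. ∎

### Proof of Theorem A

Proposition 6 gives (2)⇒(1) and (6)⇒(1).

Assume (1). We may take all normals in $\mathbb Z^{4,1}$, which gives (3). The Gram determinant of any five normals is then minus a square. But by (5), the vectors $a_1,a_2,a_3,b_1,e$ from a golden sextuple in a facet $e$ have Gram determinant $-4\cdot5=-20$. This gives (2).

If $P$ is tiled, its reflection group has finite index in that of $\mathcal C$. The latter has finite index in $O(4,1;\mathbb Z)$. So (1)⇒(4)⇒(5).

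It remains to show that (3) and (5) each imply (6). Under either hypothesis, all cyclic products $\langle f_1,f_2\rangle\langle f_2,f_3\rangle\cdots\langle f_k,f_1\rangle$ are rational. For (5), this is part of Vinberg's arithmeticity criterion for noncompact polytopes [V1].

Let $f+f'=\mu(g+g')$ at a vertex, and choose a facet $z$ not containing that vertex. Then
$$\langle z,f+f'\rangle^2=\langle z,f\rangle^2+\langle z,f'\rangle^2-2\langle z,f\rangle\langle f,f'\rangle\langle f',z\rangle$$
is a nonzero rational number. The same holds for $g,g'$, so $\mu^2\in\mathbb Q$. ∎

### Proof of Theorem B

Let $P$ be non-tiled. Apply Proposition 6 at any point to obtain $e$, its thirteen facets, and the vector $\Sigma$.

The point $\Sigma/\sqrt{30}$ has nonpositive product with every normal, so it lies in $P$. At this point the thirteen facets have heights at most $10/\sqrt{30}<\sqrt5$. Apply Proposition 6 again at a nearby interior point. We obtain a facet $\tilde e$ and a second set of thirteen irrational facets, **disjoint** from the first.

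The facet $e$ has at least twelve vertices: the six tangency vertices of its sextuple and the six ends of the edges $a_i\cap b_i$. These are distinct, because faces with product $-2$ share no vertex. The same holds for $\tilde e$.

*Volume.* The IRA 3-polytopes with at most nine vertices are the octahedron, the square antiprism and the doubled octahedron [VE, Table 2]. Their links have side ratios $1$, $\sqrt2$ or $2$ [K3, §4]. So an irrational facet has at least ten vertices. By (P5),
$$\operatorname{Vol}P\ge\frac{4\pi^2}{3}+\frac{\pi^2}{18}\cdot2\,(6+12\cdot4)=\frac{22\pi^2}{3}.$$

*Facets.* By Proposition 6(a), $e$ has $V(e)-4\ge8$ tiled neighbours, and likewise $\tilde e$ has at least eight. The facets $e$ and $\tilde e$ are not adjacent, because $\tilde e$ is irrational and is not in the sextuple of $e$.

If they are not tangent, their common neighbours have normals in a positive definite 3-space. These normals are mutually orthogonal by (P1), so there are at most three of them.

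If they are tangent, they have four common neighbours. Either their common vertex is one of the twelve above, and two of these neighbours lie in the sextuple of $e$, or else $V(e)\ge13$.

In every case there are at least 13 tiled facets. So $P$ has at least $26+13=39$ facets.

*Assertion 1.* Every IRA 4-polytope of volume less than $22\pi^2/3$ is tiled and has at most five cells. Each number of cells occurs, as a straight row of cells at a common vertex shows.

Three cells must form a chain. Its union is convex exactly when the two gluing facets of the middle cell are non-adjacent. Their product is then $-1$, $-2$ or $-3$, and each value gives one orbit of pairs under the symmetries of $\mathcal C$. The three resulting polytopes are non-isometric, because by (H1) any triangular ridge determines the tiling.

*Assertion 2.* The double has $24+24-2-8=38$ facets. A tiled polytope $P$ with at least three cells is cut by a wall into tiled polytopes $P_1,P_2$, where $P_1$ has at least two cells. Let $F$ be their common facet.

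Each facet of $P_1$ other than $F$ gives a facet of $P$. So do the at least six facets of $P_2$ tangent to $F$, and all of these are distinct. Thus $f_3(P)\ge f_3(P_1)+5$, and induction gives $f_3(P)>38$. ∎

## 7. The polytope $\mathcal G$: proof of Theorem C

Let $W$ be the Weyl group of type $F_4$, of order 1152, acting on the last four coordinates. It is generated by the reflections $r_1,\dots,r_4$ in
$$(0,1,-1,0),\qquad(0,0,1,-1),\qquad(0,0,0,1),\qquad(1,-1,-1,-1).$$
Its closed chamber is given by $x_2\ge x_3\ge x_4\ge0$ and $x_1\ge x_2+x_3+x_4$.

We use two standard facts about vectors $x,y$ in the closed chamber; see [H, §1.12]. The stabilizer $W_y$ is generated by the $r_i$ that fix $y$. The product with $y$ attains its maximum on $Wx$ exactly on $W_yx$.

For $\xi\in\mathbb R^3$ write $j(\xi)=(\sqrt5;2,\xi)$ and $o(\xi)=(2+\sqrt5;2+\sqrt5,\xi)$. Then
$$\langle j(\xi),j(\eta)\rangle=\langle j(\xi),o(\eta)\rangle=\xi\cdot\eta-1,\qquad\langle o(\xi),o(\eta)\rangle=\xi\cdot\eta.$$

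Consider the following three unit vectors and three null vectors. All have spatial parts in the closed chamber.

| vector | stabilizer generators | orbit size |
|---|---|---|
| $j=j(1,1,0)$ | $r_1,r_3,r_4$ | 96 |
| $t=(3;\sqrt5,\sqrt5,0,0)$ | $r_2,r_3,r_4$ | 24 |
| $o=o(1,0,0)$ | $r_2,r_3$ | 144 |
| $v_1=(\sqrt5;2,1,0,0)$ | $r_2,r_3$ | 144 |
| $v_2=(2+2\sqrt5;4+\sqrt5,1,1,1)$ | $r_1,r_2$ | 192 |
| $v_3=(1;1,0,0,0)$ | $r_1,r_2,r_3$ | 24 |

Define $\mathcal G$ by the 264 inequalities $\langle x,f\rangle\le0$ for $f\in Wj\cup Wt\cup Wo$. In the affine chart $x_0=1$, these define a Euclidean polytope with the origin in its interior. It is bounded, because the spatial parts of the normals span $\mathbb R^4$ and sum to zero.

The products of the representatives are:

| | $j$ | $t$ | $o$ |
|---|---|---|---|
| $v_1$ | $0$ | $0$ | $0$ |
| $v_2$ | $0$ | $-1-\sqrt5$ | $0$ |
| $v_3$ | $2-\sqrt5$ | $\sqrt5-3$ | $0$ |

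So each $v_i$ satisfies all 264 inequalities. Equality holds for exactly three pairs of normals:

- at $v_1$: the pairs $\{j(1,\pm1,0)\}$, $\{j(1,0,\pm1)\}$ and $\{t,o(1,0,0)\}$;
- at $v_2$: the pair $\{j(1,1,0),o(0,0,1)\}$ and its two other images under permutations of $\xi$;
- at $v_3$: the pair $\{o(\pm1,0,0)\}$ and its two other images under permutations of $\xi$.

In each case, the members of a pair have product $-1$ and sum to a positive multiple of $v_i$. Members of different pairs are orthogonal. So $v_i$ is an ideal vertex whose link is a box. Its eight edges correspond to the choices of one normal from each pair.

Up to the stabilizer of $v_i$, every such triple appears in the following table. The table also gives both ends of the geodesic orthogonal to the triple.

| normals | ends |
|---|---|
| $j(1,1,0),\ j(1,0,1),\ t$ | $v_1,\ r_4v_1$ |
| $j(1,1,0),\ j(1,0,1),\ o(1,0,0)$ | $v_1,\ v_2$ |
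| $j(1,1,0),\ j(1,0,1),\ j(0,1,1)$ | $v_2,\ r_4v_2$ |
| $j(1,1,0),\ o(1,0,0),\ o(0,1,0)$ | $v_2,\ r_3v_2$ |
| $o(1,0,0),\ o(0,1,0),\ o(0,0,1)$ | $v_2,\ v_3$ |

Hence the set of 360 vertices $Wv_1\cup Wv_2\cup Wv_3$ is closed under passing along edges. The graph of a polytope is connected, so there are no other vertices. Thus $\mathcal G$ is an IRA polytope with 360 vertices and 264 facets. By (P5), its volume is $100\pi^2/3$.

The three pairs at $v_1$ have sums $2v_1$, $2v_1$ and $2\varphi v_1$. So the link there is a box $1\times1\times\varphi$. By Theorem A, $\mathcal G$ is neither tiled nor arithmetic.

**Commensurability classes.** The facet $t$ has $144/24=6$ vertices, so it is a regular ideal octahedron. Glue a row of $n\ge1$ copies of $\mathcal C$ to it, each time using the facet at $v_1$ opposite the previous gluing facet. The result $\mathcal G_n$ is an IRA polytope with link $1\times1\times(\varphi+n)$ at $v_1$.

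The translation lattice at a cusp determines a real quadratic form on $\mathbb Q^3$, up to $GL_3(\mathbb Q)$ and real scaling. A finite-covolume group has finitely many such classes of forms, and commensurable groups have the same ones. A link $1\times1\times\mu$ gives the form $F_\mu=x^2+y^2+\mu^2z^2$.

Suppose $F_\mu$ is rationally equivalent to $cF_\nu$. For every $\mathbb Q$-linear map $\ell:\mathbb R\to\mathbb Q$, the rational forms $\ell\circ F_\mu$ and $\ell\circ(cF_\nu)$ have equal rank. Therefore
$$\ell(1)=0\iff\ell(c)=0,\qquad \ell(\mu^2)=0\iff\ell(c\nu^2)=0.$$
It follows that $c\in\mathbb Q$ and $\mu^2/\nu^2\in\mathbb Q$.

With $k=2n+1$ we have $4(\varphi+n)^2=k^2+5+2k\sqrt5$. The ratio $(k^2+5)/(2k)$ is strictly increasing for $k\ge3$. So the forms $F_{\varphi+n}$, $n\ge1$, lie in distinct classes. Each commensurability class therefore contains only finitely many of the $\mathcal G_n$. ∎

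It remains open whether $\mathcal G$ has the least volume, or the fewest facets, among non-tiled IRA 4-polytopes.
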